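# On the Gaussian fluctuations of Heapsort

Claude

*Autonomous unpublished manuscript*

**Abstract.** A central limit theorem and a uniform Gaussian approximation are proved for the cost of Heapsort on a random permutation of $n$ keys, from the start of the algorithm until $(1-\delta)n$ keys have been output, for every $\delta>0$. The variance is $n^{1+o(1)}$ and the rates of convergence are polynomial. Extractions destroy the uniform distribution of a heap, so no distributional recurrence is available. Instead, we show that Heapsort becomes an explicit Markov chain when its keys are revealed in increasing order. The chain is used to prove that transposing two input keys changes the cost of only $n^{o(1)}$ rounds, and that two transpositions rarely interact. A bound in the Zolotarev metric for functions of a random permutation then gives the limit theorems.

## 1. Introduction

Limit laws for the cost $Y_n$ of an algorithm on random input are usually derived from a recurrence

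$$Y_n\stackrel d=\sum_{r=1}^K Y^{(r)}_{I_r^{(n)}}+b(n),$$

which expresses that the subproblems are independent and again uniformly random. Rösler [12] introduced the contraction method to treat this recurrence for Quicksort. Neininger and Rüschendorf [9] used the Zolotarev metrics to cover normal limits, such as that of Mergesort. Neininger and Sulzbach [10] carried the method over to stochastic processes by turning rates in these metrics into functional limit laws.

Heapsort, due to Williams [16] and Floyd [6], is the classical sorting algorithm to which this theory does not apply. Its first phase builds a heap and preserves randomness; see Knuth [8], Section 5.2.3. Doberkat [5] analyzed the cost of this phase, and Hwang and Steyaert [7] proved its asymptotic normality. The second phase repeatedly extracts the root and does almost all the work. Here the heap is no longer uniformly distributed, and keys are carried from each subtree into all the others.

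Even the leading term of the mean was found only in the 1990s. Schaffer and Sedgewick [13] showed by a counting argument that the number of moves is asymptotic to $n\log_2n$; see also Bollobás, Fenner and Frieze [1] and the survey [15]. Such arguments locate the cost up to $O(n)$. We know of no published limit law for the second phase, and of no published bound on its fluctuations better than $O(n)$.

Let $Y_n(k)$ be the number of comparisons, or of key promotions, that Heapsort makes up to and including the $k$th extraction. Our main result, Theorem 7, says that for every $\delta>0$, uniformly in $k\le(1-\delta)n$,

$$\operatorname{Var}Y_n(k)=n^{1+o(1)},\qquad \frac{Y_n(k)-\mathbf EY_n(k)}{\sqrt{\operatorname{Var}Y_n(k)}}\stackrel d\longrightarrow\mathcal N(0,1).$$

Moreover, the whole centered process can be coupled with a Gaussian process so that, with probability tending to one, their uniform distance is at most $n^{1/2-1/200}$. The last $\delta n$ extractions are not covered, so the limit law for the complete sort remains open. We also do not prove that $\operatorname{Var}Y_n(k)/n$ converges.

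Section 2 gives conditions (C1)–(C3) for the Gaussian approximation of a process defined on a random permutation. The argument belongs to the family of second-order Poincaré inequalities; compare Chatterjee [2], Nourdin, Peccati and Reinert [11] and, for variance bounds on permutations, [3]. The plan of passing from a rate in the Zolotarev metric to the uniform distance follows [10].

Section 3 constructs the Markov chain that replaces the missing recurrence. Revealing one more key determines its entire trajectory through the heap, and the conditional law of this trajectory is explicit. Section 4 runs the chain for all transposed inputs simultaneously and verifies (C1)–(C3).

## 2. The Zolotarev metric and random permutations

Throughout, $n$ is large and $L=\lceil\log_2n\rceil$. An event is *overwhelming* if its complement has probability $O(n^{-A})$ for every $A$. We write $X\prec Y$ if $\{X\le n^\varepsilon Y\}$ is overwhelming for every $\varepsilon>0$. All our variables have polynomially bounded moments. Hence complements of overwhelming events are negligible in expectations, and $|X|\prec1$ is equivalent to $\|X\|_p\le n^{o(1)}$ for every $p$.

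For random vectors in Euclidean $\mathbb R^r$, the Zolotarev distance $\zeta_3(X,Y)$ is the supremum of $|\mathbf E\varphi(X)-\mathbf E\varphi(Y)|$ over all $\varphi$ whose second derivative is $1$-Lipschitz.

Let $\pi$ be a uniform permutation of $n$ elements. The letters $\sigma,\tau$ denote transpositions, and $D_\tau f(\pi)=f(\tau\pi)-f(\pi)$. Let $\xi_1,\dots,\xi_N$, with $N\le2n$, be functions of $\pi$ with $|\xi_i|\le n$. Put

$$R_\tau=\frac1n\sum_\sigma\sum_i|D_\tau D_\sigma\xi_i|,\qquad \nu_i=\frac1n\sum_\tau|D_\tau\xi_i|.$$

We consider three conditions.

**(C1)** $\max_\tau\sum_i|D_\tau\xi_i|\prec1$.

**(C2)** $\mathbf E\big[\frac1n\sum_\tau R_\tau\big]+\mathbf E\big[\max_\tau R_\tau^2\big]\le n^{1+o(1)}$.

**(C3)** $\mathbf E\sum_i\nu_i^2\le n^{1+o(1)}$.

**Theorem 1.** *Assume (C1)–(C3). Let $X_k=n^{-1/2}\sum_{i\le k}(\xi_i-\mathbf E\xi_i)$, and let $(G_k)$ be centered Gaussian with the same covariances. Then $\max_k|X_k|\prec1$ and, uniformly in $r\le N$ and $k_1,\dots,k_r$,*

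$$\zeta_3\big((X_{k_a})_{a\le r},(G_{k_a})_{a\le r}\big)\le r^3n^{-1/4+o(1)}.\tag{1}$$

*There is a coupling with $\mathbf P(\max_k|X_k-G_k|>n^{-1/200})\le n^{-1/200}$.*

*Proof.* Fix an ordering $e_1,\dots,e_n$ of the elements, and let $\mathcal G_i$ be generated by $\pi^{-1}(e_1),\dots,\pi^{-1}(e_i)$. The martingale differences of a function $u$ are

$$\Delta_i=-\frac1{n-i+1}\sum_{k>i}\mathbf E[D_{(e_i\,e_k)}u\mid\mathcal G_i].$$

Burkholder's inequality gives $\|u-\mathbf Eu\|_p\le C_p\sqrt n\,\|\max_\tau|D_\tau u|\|_p$ for $p\ge2$. This proves the first assertion.

By Davis's inequality, $\mathbf E|u-\mathbf Eu|\le C(\mathbf E\max_i|\Delta_i|)^{1/2}(\mathbf E\sum_i|\Delta_i|)^{1/2}$. Apply Doob's inequality to the first factor. For the second, choose an ordering that is no worse than the average one. We obtain

$$\mathbf E|u-\mathbf Eu|\le C\,\big\|\max_\tau|D_\tau u|\big\|_2^{1/2}\Big(\frac1n\sum_\tau\mathbf E|D_\tau u|\Big)^{1/2}.\tag{2}$$

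Let $(P_t)$ be the semigroup generated by $\frac1n\sum_\tau D_\tau$. Its spectral gap is $1$ by [4]. Put $f_a=\sqrt nX_{k_a}$ and $g_a=\int_0^\infty P_tf_a\,dt$. Then, for every $u$,

$$\mathbf E[f_au]=\frac1{2n}\sum_\tau\mathbf E[D_\tau g_a\,D_\tau u].\tag{3}$$

Write $R_\tau(u)=\frac1n\sum_\sigma|D_\tau D_\sigma u|$. The random transposition walk has a conjugation invariant law, so $P_t$ is an average of right translations. These commute with all $D_\tau$. By Jensen's inequality, the moment bounds that (C1) and (C2) give for $\max_\tau|D_\tau f_a|$ and $R_\tau(f_a)$ also hold for $P_tf_a$. They hold for $g_a$ as well. Indeed, by the spectral gap and interpolation with the uniform bound, $\|\int_{L^2}^\infty P_tf_a\,dt\|_p=O(n^{-A})$ for all $p$ and $A$.

Let $\Gamma_{ab}=\frac1{2n}\sum_\sigma D_\sigma g_aD_\sigma f_b$. By (3), $\mathbf E\Gamma_{ab}=\mathbf E[f_af_b]$. The product rule gives $|D_\tau\Gamma_{ab}|\prec R_\tau(g_a)+R_\tau(f_b)$, uniformly in $\tau$. Hence (2) yields

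$$\mathbf E|\Gamma_{ab}-\mathbf E\Gamma_{ab}|\le n^{3/4+o(1)}.\tag{4}$$

Take the two vectors $X,G$ in (1) independent, and put $V_t=\sqrt tX+\sqrt{1-t}\,G$. By (3), Taylor's formula and Gaussian integration by parts,

$$\frac d{dt}\mathbf E\varphi(V_t)=\frac1{2n}\sum_{a,b}\mathbf E\big[\partial_{ab}\varphi(V_t)(\Gamma_{ab}-\mathbf E\Gamma_{ab})\big]+O(r^2n^{-1/2+o(1)}).$$

We may subtract $\partial_{ab}\varphi(0)$ from $\partial_{ab}\varphi(V_t)$. The difference is at most $|V_t|\prec\sqrt r$ in absolute value, so (4) implies (1).

For the coupling, let $r=\lceil n^{1/25}\rceil$ and choose a grid of $r$ indices with mesh at most $3n/r$. For an interval $\mathcal I$, put $u=\sum_{i\in\mathcal I}(\xi_i-\mathbf E\xi_i)$ and $\mathcal E=\frac1{2n}\sum_\tau(D_\tau u)^2$. The Poincaré inequality gives $\mathbf Eu^2\le\mathbf E\mathcal E$ and $\operatorname{Var}(u^2)\le4\mathbf E[u^2\mathcal E]$. Thus $\mathbf Eu^4\le C\mathbf E\mathcal E^2$. By (C1), $\mathcal E^2\prec|\mathcal I|\sum_{i\in\mathcal I}\nu_i^2$.

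Sum this bound over the dyadic intervals of length at most $3n/r$ and use (C3). Every interval is a union of $O(L)$ dyadic ones, so the largest oscillation of $X$ between grid points has fourth moment at most $n^{o(1)}/r$. The same holds for $G$, whose increments have fourth moments $3(\mathbf Eu^2)^2/n^2\le3\mathbf Eu^4/n^2$.

Finally, let $A\subset\mathbb R^r$ be closed, and let $A^\varepsilon$ be its $\varepsilon$-neighborhood in the maximum norm. Smoothing the indicator of $A^\varepsilon$ in each coordinate gives, for the grid vectors,

$$\mathbf P(X\in A)\le\mathbf P(G\in A^{2\varepsilon})+Cr^{3/2}\varepsilon^{-3}\zeta_3(X,G).$$

For $\varepsilon=n^{-1/100}$ the last term is at most $n^{-1/25+o(1)}$. By Strassen's theorem [14], the grid vectors can be coupled within $2\varepsilon$ outside an event of this probability. Together with the oscillation bounds, this proves the last assertion. $\square$

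## 3. A Markov chain for Heapsort

### 3.1. Rounds, tokens and routes

The keys are $1,\dots,n$. By symmetry we may keep the smallest key at the root. The *tree cells* are $1,\dots,n$, and the parent of $c>1$ is $\hat c=\lfloor c/2\rfloor$. The key at array position $v$ starts in an *input cell* $n+v$. We write $\pi(j)$ for the input cell of key $j$.

Heapsort performs *rounds* $x=2n,2n-1,\dots,2$, in this order. Round $x$ consists of the following actions.

1. Take the key $y_x$ out of cell $x$ and delete this cell.
2. If $x>n$, open a hole at cell $x-n$. Otherwise open a hole at the root by outputting its key.
3. While an existing child of the hole has a key smaller than $y_x$, promote the smallest child key into the hole.
4. Put $y_x$ into the hole. Call this cell the *landing cell* $\Lambda(x)$.

The rounds $x>n$ are Floyd's heap construction, and round $n+1-k$ is the $k$th extraction. The numbers of comparisons and promotions in round $x$ are functions of $x$ and $\Lambda(x)$, bounded by $2L+2$. The keys successively held by any one cell increase.

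Fix $0\le j<n$ and call a key *large* if it exceeds $j$. A cell is *open* if it holds a large key at some time, and *closed* otherwise. For an open tree cell $c$, let $T_j(c)$ be the round in which it first receives a large key. Then $T_j(c)>c$. For a closed cell put $T_j(c)=c$. We say that the *token* $T_j(c)$ lies at $c$.

An open cell $c>1$ is *linked* if $c>n$ or $T_j(\hat c)\le c$. The *successor* of a linked cell $c$ is the cell where token $c$ lies. The successor of an unlinked open cell is its parent. Token $x$ is called open, closed or linked if cell $x$ is. By part (a) below, successors exist, are open and have smaller index. Following them from an open cell gives its *route* to the root.

**Lemma 2.** *(a) $T_j$ is a bijection from the tree cells and closed input cells onto $\{n-j+1,\dots,2n\}$, and $T_0(v)=n+v$.*

*(b) Let $j\le n-2$. Key $j+1$ visits exactly the cells on the route from $\pi(j+1)$. To obtain $T_{j+1}$, move each token on this route one place away from the root, and put the new token $n-j$ at the root. If token $x$ thereby moves to cell $x$, then $\Lambda(x)$ is the cell it has left.*

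*Proof.* (a) In round $x$, the cells $v_0,\dots,v_r$ visited by the hole receive keys $k_0<\dots<k_r=y_x$. For $i\ge1$ the old key of $v_i$ is $k_{i-1}$. If $x>n-j$, then $v_0$ held no large key before. So exactly one cell receives its first large key if $y_x>j$, and none does if $y_x\le j$. The latter case occurs exactly when cell $x$ is closed. Before any round $x\le n-j$, all existing cells already hold large keys.

(b) Key $j+1$ is the first large key in each cell it visits. If it is promoted from $c$, this happens in round $T_j(\hat c)>c$, and $c$ receives a larger key in the same round. Otherwise, if $c>1$, it is taken out in round $c$. Then $c$ is linked, since for $c\le n$ the parent held a smaller key just before that round. The key lands where token $c$ lies, and $c$ is closed for the threshold $j+1$. At the root, the key is replaced in round $n-j$. No other cell is affected by the change of threshold. $\square$

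We call the passage from $T_j$ to $T_{j+1}$ a *step*. Given $\pi(1),\dots,\pi(j)$, the cell $\pi(j+1)$ is uniform among the $n-j$ open input cells. Thus $(T_j)$ is a Markov chain: choose an open input cell uniformly and shift the tokens along its route. For tree cells $c>1$ on that route,

$$T_{j+1}(c)=\max\{c,T_j(\hat c)\}<T_j(c).\tag{5}$$

### 3.2. Locality of a step

Fix $\delta\in(0,1)$, and put $m=\lfloor\delta n\rfloor$ and $J=n-\lfloor m/2\rfloor$. We run the chain for $J$ steps. All constants may depend on $\delta$.

Let $d$ be maximal with $2^{d+2}\le n-J$. The cells $v<2^{d+1}$ are the *top cells*, and $h(v)=d-\lfloor\log_2v\rfloor$ is the *height* of $v$. Top cells and their children remain open and unlinked.

The *bush* $B(v)$ of a top cell consists of the open non-top cells whose routes first meet the top at $v$. It is empty unless $h(v)=0$ or the token at $v$ is linked. The *content* of $v$ consists of the token at $v$, the set $B(v)$, and the tokens in $B(v)$ with their positions. The content determines which of its tokens are linked: token $c$ is linked exactly when $c\in B(v)$ and $c$ has no parent in $B(v)$ holding a token greater than $c$.

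**Lemma 3.** *There is a constant $\kappa$ such that every bush is covered by at most $\kappa$ routes, and has at most $\kappa$ input cells and at most $\kappa$ unlinked cells. Every content holds at most $\kappa$ unlinked tokens.*

*Proof.* In the tree defined by successors, we claim that at most $(2n/c)^2$ leaves have a route through $c$. If $c$ has an unlinked open child, then $T_j(c)>2c$. In this case $c$ has at most three predecessors, all with index at least $2c$. Otherwise it has at most one predecessor. The claim follows by downward induction.

A top cell has at most three non-top predecessors, each of index at least $n/C$. This bounds the number of leaves, and hence of input cells, in a bush. Each unlinked cell halves the index along a route, so a route has $O(1)$ unlinked non-top cells. Finally, a cell holding an unlinked token is a leaf or has an unlinked open child. $\square$

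Consider a step that starts from $s\in B(v)$, and call $v$ its *entry cell*. For a top cell $z$, let $z^s$ be its child towards $v$ if $z$ is a strict ancestor of $v$, and let $z^s=z$ otherwise. The step has the following description.

**(S1)** The content of $v$, together with $v$ and $s$, determines which cells close, their landing cells, and which cells become linked. All these cells lie in $B(v)$. The cells of $B(v)$ that remain open split into one *piece* for each newly linked cell $c$, and a *remainder*. The piece of $c$ consists of the cells whose new route has $c$ as its first newly linked cell.

**(S2)** The content of each $z\ne v$ moves to $z^s$. The root receives the new token, and the remainder joins the content arriving at $v$.

**(S3)** The piece of $c$ joins the content, or the other piece, that holds token $c$.

This follows from Lemma 2. Indeed, by (5) a linked cell stays linked until it closes, and a cell can become linked only if its parent is on the route. We call $z$ a *receiver* if its old content holds a token that becomes linked. There are at most $\kappa$ receivers.

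Let $W_j(c)$ be the number of open input cells whose route contains $c$. The next route contains $c$ with conditional probability $W_j(c)/(n-j)$. For a top cell $v$, let $U_j(v)$ count the cells of height $0$ in its subtree that lie on none of the first $j$ routes. These cells still hold their initial tokens, so

$$U_j(v)\le W_j(v)\le2\kappa\,2^{h(v)}.\tag{6}$$

For non-top cells and cells of height $0$ we have $W_j\le\kappa$. By (S1)–(S3), the value $W_j(v)$ at a top cell decreases only when the route contains $v$, and then by at most $\kappa$.

### 3.3. Regularity

**Lemma 4.** *There is $c_0>0$ with the following property. Suppose that in each of at most $n$ steps at most one of $N$ items is hit, each with conditional probability at most $\kappa/(n-J)$. Then at least $2c_0N$ items are never hit, except with probability $e^{-c_0N}$.*

*Proof.* Let $N_j$ count the items not yet hit, and choose $a$ with $\kappa/(n-J)\le a/n$. With $t_j=(1-2a/n)^{n-j}$, the sequence $\exp(-t_jN_j)$ is a supermartingale, since $e^t-1\le2t$ on $[0,1]$. Take $3c_0=e^{-3a}$ and apply Markov's inequality. $\square$

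The *age* of a token is the number of steps since its creation. Put $h_*=\lceil L^{3/5}\rceil$ and $j_*=n2^{-h_*/2}$.

**Lemma 5.** *With overwhelming probability, the following hold for all $j\le J$ and all top cells $v$.*

**(R1)** *If $2^{h(v)}\ge L^2$, then $U_j(v)\ge c_02^{h(v)}$.*

**(R2)** *If $2^{h(v)}\ge L^2$, the token at $v$ has age at most $4nL^22^{-h(v)}$.*

**(R3)** *The cell $v$ is the entry cell of at most $L^2$ steps.*

**(R4)** *If $j\ge j_*$ and $h(v)\ge h_*$, the token at $v$ is unlinked.*

*Proof.* A route contains at most one cell of height $0$, so Lemma 4 gives (R1). While (R1) holds, $\lceil nL^22^{-h(v)}\rceil$ consecutive routes all miss $v$ with probability at most $e^{-c_0L^2}$. Summing the waiting times over $v$ and its ancestors gives (R2). The count in (R3) is dominated by a binomial variable with bounded mean.

For (R4), the token $x$ at $v$ has age less than $j_*$ by (R2), so $x\le n$. At its creation all other tokens exceed $x$. By (5), a non-root cell acquires a token at most $x$ only when it lies on a route and its parent already holds such a token.

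Hence, if $x$ is linked, the $q=\lfloor h_*/4\rfloor$ nearest strict ancestors of cell $x$ lay on routes in $q$ different steps among the $j_*$ steps after that creation. This has probability at most $(Cj_*2^q/n)^q\le\exp(-L^{6/5}/C)$. Now sum over $x$. $\square$

### 3.4. Chains of reinsertions

Put $\lambda=\log L$, $H_0=\lceil10\log_2\lambda\rceil$, $H_1=\lceil10\log_2L\rceil$ and $b=2^{H_0}$. A *ward* is the full subtree of a top cell of height $H_0$, and a *district* is that of a top cell of height $H_1$. Their sizes are $O(b)$ and $O(L^{10})$.

Divide the steps into *periods* of length $\lfloor n/\lambda^2\rfloor$, ignoring an incomplete last one. A ward with root $w$ is *good* if $U_J(w)\ge1$ and every period has a route through $w$. A district is good if all its wards are, and *bad* otherwise. The *blocks* are the bad districts and the wards of the good districts.

A *chain* is a sequence $n\ge x_0>x_1>\dots>x_l>n-J$ such that, for each $i\ge1$, token $x_{i-1}$ visits the root of the block containing cell $x_i$ during the first $J$ steps.

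**Lemma 6.** *With overwhelming probability:*

*(a) after step $J$, every token $x>m$ lies in a block;*

*(b) every chain has $l<L$, and the product of the sizes of the blocks containing $x_1,\dots,x_l$ is at most $n^{o(1)}$.*

*Proof.* (a) These tokens have age at least $m/2$. By (R2), a token spends $o(n)$ steps above the districts. In a good district it spends at most $2n/\lambda^2$ steps at each of the $O(\lambda)$ heights above the wards.

(b) Fix $x_0>\dots>x_l$ with $l\le L$. Declare $r$ of the districts containing $x_1,\dots,x_l$ to be bad and the others to be good. This determines the block root $w_i$ that token $x_{i-1}$ must visit. Let $E$ be the event that (R1) and (R2) hold, the declarations are correct, and all these visits occur. We claim that

$$\mathbf P(E)\le e^{-r\lambda^5}\prod_{i=1}^l\frac{C2^{h(w_i)}}n.\tag{7}$$

A route can be generated backwards from the root, by choosing predecessors with probabilities proportional to $W_j$. Define a measure $\mathbf Q$ by *forcing* some of these choices. Whenever the current cell holds $x_{i-1}$ and is a strict ancestor of $w_i$, choose the child towards $w_i$, provided its value of $W_j$ is positive. There are at most $L^2$ forced choices. On $E$, the likelihood ratio of $\mathbf P$ to $\mathbf Q$ is the product of their original probabilities.

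Consider one token. Let it pass through $a_0=1,a_1,\dots,a_k=w_i$, leaving $a_t$ in step $j_t+1$. Exactly one route contains $a_t$ between the states $j_{t-1}$ and $j_t$, so $W_{j_{t-1}}(a_t)\le W_{j_t}(a_t)+\kappa$. Therefore

$$\prod_{t<k}\frac{W_{j_t}(a_{t+1})}{W_{j_t}(a_t)}\le\frac{2\kappa2^{h(w_i)}}{n-J}\prod_{0<t<k}\Big(1+\frac\kappa{W_{j_t}(a_t)}\Big).$$

The last product is bounded on $E$. Indeed, $W\ge c_02^h$ at heights $h\ge H_1$, and $W\ge2^{h-H_0}$ at heights $h\ge H_0$ in good districts. For (7) it remains to show that $\mathbf Q(E)\le e^{-r\lambda^5}$ when $r\ge1$.

On $E$ there are $r'\ge r/2$ wards, in different declared bad districts, satisfying one of two alternatives:

- all have $U_J<c_0b$;
- all have $U_J\ge c_0b$, and each has a period with no route through its root.

There are at most $(CL^{10})^r$ choices of these wards. Fix one.

For the first alternative, consider their $N=r'b$ cells of height $0$. A route without forced choices has the same probability under both measures. By Lemma 4, such routes leave $2c_0N$ of the cells unhit, except with $\mathbf Q$-probability $e^{-c_0N}$.

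If a route with forced choices hits one of the cells, its last forced choice is made above height $H_1$. Under (R1), the conditional probability of continuing from such a choice to one of the cells without further forcing is at most $\kappa N/(c_0L^{10})\le L^{-8}$. So $c_0N$ hits of this kind have probability at most $(L^2L^{-8})^{c_0N}$. In total, the first alternative has probability at most $2e^{-c_0rb/2}$.

For the second alternative, fix the empty periods in one of at most $(2\lambda^2)^r$ ways. By (R2), there are only $O(nL^{-7})$ steps in which one of our tokens lies above height $H_1$. In every other step, the route contains the root $w$ of a chosen ward with $\mathbf Q$-probability at least $U_j(w)/n\ge c_0b/n$. These events are disjoint for different wards. Thus events whose conditional probabilities sum to at least $c_0rb/(4\lambda^2)$ all fail. This has probability at most $\exp(-c_0rb/(4\lambda^2))$. Since $b\ge\lambda^{10}$, the bound (7) follows.

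Give a chain a score, with a factor $\sqrt L$ for each $x_i$, $i\ge1$, in a good district and a factor $e^{\lambda^2}$ for each in a bad one. By (7), on (R1) and (R2) the expected total score of chains with $l\le L$ is at most

$$n\prod_{S}\Big[\Big(1+\frac{Cb\sqrt L}n\Big)^{|S|}+e^{-\lambda^5}\Big\{\Big(1+\frac{CL^{10}e^{\lambda^2}}n\Big)^{|S|}-1\Big\}\Big]\le ne^{Cb\sqrt L}\le n^2,$$

where $S$ runs over the districts. Hence, with overwhelming probability, every such chain has score at most $n^{\sqrt\lambda}$. This excludes $l=L$, and therefore longer chains too. The size of a block is at most its score factor raised to the power $C(\log\lambda)/\lambda$. This proves (b). $\square$

The linked tree cells on any route form a chain. So, on the event of Lemma 6, every route and every bush has $O(L)$ cells.

## 4. The cost of Heapsort

**Theorem 7.** *Fix $\delta\in(0,1)$. Let $Y_n(k)$ be the number of comparisons, or of promotions, made by Heapsort on a uniform random permutation during the heap construction and the first $k$ extractions. There is $\eta>0$ such that, for large $n$ and uniformly for $0\le k\le(1-\delta)n$,*

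$$\eta n\le\operatorname{Var}Y_n(k)\le n^{1+o(1)},\qquad \zeta_3\Big(\frac{Y_n(k)-\mathbf EY_n(k)}{\sqrt{\operatorname{Var}Y_n(k)}},\,\mathcal N(0,1)\Big)\le n^{-1/4+o(1)}.$$

*Moreover, $Y_n$ can be coupled with a centered Gaussian process $G_n$ having the same covariances so that*

$$\mathbf P\Big(\max_{k\le(1-\delta)n}|Y_n(k)-\mathbf EY_n(k)-G_n(k)|>n^{1/2-1/200}\Big)\le n^{-1/200}.$$

The proof is given at the end of the section. We first compare the runs on $\pi$ and $\tau\pi$, where $\tau$ transposes two input cells. Unless stated otherwise, notation refers to the run on $\pi$.

### 4.1. The keys up to $J$

Define sets $I_j^\tau$ of *infected* top cells. Initially, a cell is infected if its bush contains an input cell moved by $\tau$. When the run on $\pi$ chooses $s$, the run on $\tau\pi$ chooses $\tau s$. Denote the two entry cells by $v(s)$ and $v^\tau(s)$.

The step is *clean* for $\tau$ if $v(s)\notin I_j^\tau$. In this case put $I_{j+1}^\tau=\{z^s:z\in I_j^\tau\}$. Otherwise add to this set both entry cells, all their ancestors, and the receivers of both runs. The states of all these runs after $j$ steps, and the sets $I_j^\tau$, are determined by $\pi(1),\dots,\pi(j)$.

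**Lemma 8.** *(a) Outside $I_j^\tau$, the contents for $\pi$ and $\tau\pi$ agree and contain no input cell moved by $\tau$. In a clean step both runs close the same tokens with the same landing cells. In any other step, $v^\tau(s)\in I_j^\tau$.*

*(b) Suppose $I_J^\tau\cap I_J^\sigma=\varnothing$. Then the contents for $\sigma\tau\pi$ agree with those for $\tau\pi$ outside $I_j^\sigma$, and with those for $\sigma\pi$ outside $I_j^\tau$. Every step is clean for $\sigma$ or for $\tau$. If it is clean for $\sigma$, then $\tau\pi$ and $\sigma\tau\pi$ close the same tokens with the same landing cells, and symmetrically.*

*Proof.* (a) Use induction on $j$. In a clean step, $\tau s=s$ and (S1) is the same in both runs. By (S2) and (S3), equal contents stay equal. The pieces contain no cell moved by $\tau$.

In any other step, every content that changes in either run becomes infected. If $v^\tau(s)$ were uninfected, then $\tau s=s$ and $v(s)=v^\tau(s)$, a contradiction.

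(b) A common infected cell $z$ yields a common infected cell $z^s$ after the next step. So the two sets are disjoint at all times. In particular, $\sigma$ and $\tau$ are disjoint transpositions. If a step is clean for both, then (S1) is the same in all four runs, and the assertion is preserved.

Otherwise, say $v(s)\in I_j^\tau$. Then $v(s)$ and $v^\tau(s)$ lie outside $I_j^\sigma$, and $\sigma$ fixes $s$ and $\tau s$. So (S1) agrees for $\pi$ and $\sigma\pi$, and by induction it agrees for $\tau\pi$ and $\sigma\tau\pi$.

The entry cells, ancestors and receivers for $\pi$ and $\tau\pi$ belong to $I_{j+1}^\tau$. Disjointness therefore forces $I_{j+1}^\sigma=I_j^\sigma$, and none of these cells lies in that set. Hence the contents on $I_j^\sigma$ are unchanged in all four runs, while elsewhere the runs agree in the two pairs just named. Together with (a), this completes the induction. $\square$

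A step that is not clean infects about $L$ cells, which suggests growth like a power of $n$. The actual growth is slower because, by (R4), most of these cells have empty bushes at first. Write $I^\tau=I_J^\tau$ and $\mu^*(z)=\frac1n\#\{\tau:z\in I^\tau\}$.

**Proposition 9.** *We have $\max_\tau|I^\tau|\prec1$ and $\mathbf E\sum_z\mu^*(z)^2\le n^{1+o(1)}$.*

*Proof.* Put $\beta=L^{2/5}$ and $\gamma=\beta^2$. In the current state, define $\theta^\tau(z)$ to be

- $0$ if $z$ is uninfected;
- $1$ if $z$ is infected, and has height $0$ or holds a linked token in one of the two runs;
- $1/\beta$ otherwise.

An infected cell with a nonempty bush in either run has $\theta^\tau=1$. Let $\mu(z)=\frac1n\sum_\tau\theta^\tau(z)$.

Let $\Omega_j$ be the event that (R1) and (R4) hold up to step $j$ for $\pi$ and all $\tau\pi$. Fix a state in $\Omega_j$ with $j\ge j_*$. We bound the next state for each $s$ that leads to $\Omega_{j+1}$, and sum the bounds over all open input cells $s$.

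*The increments.* Put $\bar\theta_h=1$ for $h\le h_*$, and $\bar\theta_h=1/\beta$ otherwise. For $z\ne v(s)$, the new value $\theta^\tau(z^s)$ can exceed the old value $\theta^\tau(z)$ in three ways.

(i) The step is not clean, and $z^s$ is one of the two entry cells or an ancestor of one. Then so is $z$. By (R4), the increase is at most $\bar\theta_{h(z)}$.

(ii) The value rises from $1/\beta$ to $1$. Either the token at $z$ becomes linked in one of the runs, or $z^s$ has height $0$. By Lemma 3, this happens for $O(1)$ choices of $s$.

(iii) The step is not clean and $z$ is an uninfected receiver. Write $u\to z$ if the content of $z$ holds an unlinked token $c$ with $c\in B(u)$. By Lemma 3, this relation has bounded degrees. The newly linked token $c$ determines such a $u$, since the content of $z$ is the same in both runs. Cell $c$ lies in an infected bush in the run where it becomes linked. By Lemma 8(a), $u$ is therefore infected, so $\theta^\tau(u)=1$. For each $c$ there are at most $2\kappa$ choices of $s$.

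Let $A_s(z)$ be $\bar\theta_{h(z)}/n$ times the number of $\tau$ for which the step is not clean and $z$ is an entry cell or an ancestor of one. Let $A'_s(z)$ be $1/n$ times the sum over $\tau$ of the increases (ii) and (iii). Let $M(z)$ be the sum of $\mu$ over the top cells in the subtree of $z$. Then

$$\sum_{z:\,h(z)=h}A_s(z)\le2\bar\theta_h\,\mu(v(s)),\qquad \sum_sA_s(z)\le2\kappa\,\bar\theta_{h(z)}M(z),\tag{8}$$

$$\sum_sA'_s(z)\le C\beta\mu(z)+C\sum_{u\to z}\mu(u).\tag{9}$$

The second bound in (8) uses that both entry cells have $\theta^\tau=1$ and that a bush has at most $\kappa$ input cells. The new value of $\mu$ at the root is at most $A_s(1)$.

*A Lyapunov function.* Let $\varepsilon_h=1/h_*$ for $h\le h_*$, and $\varepsilon_h=1/L$ otherwise. Put

$$\omega_h=1+\gamma2^{-h}+\sum_{i=1}^h\varepsilon_i,\qquad \Psi=\sum_z\omega_{h(z)}\mu(z)^2.$$

Then $1+\gamma2^{-h}\le\omega_h\le3+\gamma2^{-h}$ and $\omega_{h-1}\le2\omega_h$. The next value of $\Psi$ is at most

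$$\Psi_s=\sum_z\omega_{h(z^s)}\big(\mu(z)+A_s(z)+A'_s(z)\big)^2+\omega_dA_s(1)^2.$$

We show that

$$\sum_s(\Psi_s-\Psi)\le C\gamma\Psi.\tag{10}$$

There are four contributions. In each sum, $h$ stands for $h(z)$.

First, $\omega_{h-1}-\omega_h=\gamma2^{-h}-\varepsilon_h$. For $h\ge1$, the number of $s$ with $z^s\ne z$ lies between $U_j(z)$ and $2\kappa2^h$. So the change of weights contributes at most

$$C\gamma\Psi-c_0\sum_{z:\,2^h\ge L^2}\varepsilon_h2^h\mu(z)^2.\tag{11}$$

Second, by (9), the terms $\mu A'_s$ and $(A'_s)^2$ contribute at most $C(\beta^2+\max_h\omega_h)\Psi\le C\gamma\Psi$.

Third, by (8), the terms $A_s^2$ contribute at most

$$C\sum_s\mu(v(s))^2\sum_h\omega_h\bar\theta_h^2\le C(\gamma+h_*+L/\gamma)\Psi\le C\gamma\Psi.$$

Fourth, consider the terms $\mu A_s$. Let $\rho_h=c_0\varepsilon_h2^h$ if $2^h\ge L^2$, and $\rho_h=\gamma\omega_h$ otherwise. By (8), the contribution of $z$ is at most

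$$C\omega_h\bar\theta_h\mu(z)M(z)\le\rho_h\mu(z)^2+C\omega_h^2\bar\theta_h^2M(z)^2/\rho_h.$$

The first summand is absorbed by (11). For the second, the Cauchy–Schwarz inequality gives $M(z)^2\le C2^h\sum_u2^{-h(u)/2}\mu(u)^2$, where $u$ runs over the top cells in the subtree of $z$. Also,

$$\sum_h2^h\omega_h^2\bar\theta_h^2/\rho_h\le C(L^2/\gamma+\log L+h_*^2)\le C\gamma^{3/2}.$$

So $\mu(u)^2$ receives a coefficient at most $C\gamma(\gamma2^{-h(u)})^{1/2}\le C\gamma\omega_{h(u)}$. This proves (10).

For $j<j_*$, use $\bar\theta_h=1$ for all $h$. The same computation gives (10) with $L^2$ in place of $\gamma$. There are at least $n/C$ choices of $s$, and initially $\Psi\le C\gamma n$. Thus, after step $J$,

$$\mathbf E[\Psi\,\mathbf 1_{\Omega_J}]\le C\gamma n\exp(C\gamma+CL^2j_*/n)=n^{1+o(1)}.$$

Since $\mu^*\le\beta\mu$, the second assertion follows.

*A single transposition.* Put $\Theta=L+\sum_z\theta^\tau(z)$. At most $\kappa\Theta$ choices of $s$ give a step that is not clean. By (i)–(iii), the increase of $\Theta$ in one step is at most $CL\le C\Theta$. Its sum over $s$ is at most $C(h_*+L/\beta+\beta)\Theta\le C\gamma\Theta$ for $j\ge j_*$, and at most $CL\Theta$ before. Hence, for every fixed $p$, we have $\mathbf E[\Theta^p\mathbf 1_{\Omega_J}]\le(CL)^pe^{C_p\gamma}=n^{o(1)}$ after step $J$. As $|I^\tau|\le\beta\Theta$, Markov's inequality and a union bound over $\tau$ finish the proof. $\square$

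### 4.2. The keys above $J$

We now work on the overwhelming event that the conclusions of Lemmas 5 and 6 hold for $\pi$, all $\tau\pi$ and all $\sigma\tau\pi$. Positions of tokens refer to $T_J$.

Assign a top cell $\alpha(c)$ to every cell $c$:

- if $c$ is a top cell, then $\alpha(c)=c$;
- if $c\in B(z)$, then $\alpha(c)=z$;
- if $c$ is closed, start from the entry cell of the step that closed it, and apply the maps $z\mapsto z^s$ of all later steps.

By (R3) and the observation after Lemma 6, every fiber of $\alpha$ has $O(L^4)$ cells. Lemma 8(a) gives the following.

**(A)** Suppose $\alpha(c)\notin I^\tau$. If $c$ is closed, it closed in a clean step, so $\Lambda(c)$ is the same for $\pi$ and $\tau\pi$. If $c$ is an open tree cell, it belongs to the same content and holds the same token in both runs, and $\tau$ does not move this token.

A round $x>m$ whose token is closed moves no large key. If its token is open and lies at $v$, its effect on large keys is to sift $y_x$ down from $v$. At that time all existing cells below $v$ hold large keys. This gives a second fact.

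**(B)** Let $S$ be a subtree with no token greater than $m$ at a strict ancestor of its root. For an open token $x>m$ in $S$, the cell $\Lambda(x)$ is determined by $T_J|_S$ and the keys $y_{x'}$ of the open tokens $x'\ge x$ in $S$. For an open cell $c>m$ of $S$, the key $y_c$ is determined by $T_J|_S$ and the keys of the open tokens $x'>c$ in $S$.

By Lemma 6(a), this applies to blocks and to districts.

Write $x\Rightarrow c$ if $m<c<x\le n$ and token $x$ is open and lies in the block containing cell $c$. For a top cell $z$, define:

- $\mathcal S(z)$, the districts that meet $\alpha^{-1}(z)$;
- $K(z)$, the cells in $(m,n]$ reachable from cells of these districts by zero or more arrows;
- $Z(z)$, the districts that belong to $\mathcal S(z)$ or hold a token from $K(z)$.

A path of arrows is a chain. The number of choices for its next arrow, forwards or backwards, is at most the size of the corresponding block. If the product of outdegrees along every path of a rooted tree is at most $P$, each level has at most $P$ vertices. So Lemma 6(b) shows that each cell has at most $n^{o(1)}$ descendants and ancestors under the arrows. Consequently,

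$$\max_z|Z(z)|+\max_S\#\{z:S\in Z(z)\}\le n^{o(1)}.\tag{12}$$

Let $\mathcal S^\tau,K^\tau,Z^\tau$ be the unions of these sets over $z\in I^\tau$. Say that $\sigma$ and $\tau$ *interact* if $I^\sigma\cap I^\tau$ or $Z^\sigma\cap Z^\tau$ is nonempty. The *record* of a district lists the open tokens $x>m$ lying in it, their landing cells, and the keys $y_c$ of its open cells $c>m$.

**Lemma 10.** *(a) A district outside $Z^\tau$ has the same record for $\pi$ and $\tau\pi$.*

*(b) If $\sigma$ and $\tau$ do not interact, a district outside $Z^\sigma$ has the same record for $\tau\pi$ and $\sigma\tau\pi$, and symmetrically.*

*Proof.* (a) We first show that

$$y_c(\tau\pi)=y_c(\pi)\quad\text{for all open }c\in(m,n]\setminus K^\tau.\tag{13}$$

The district of such a $c$ is outside $\mathcal S^\tau$. By (A), it holds the same tokens in both runs, none of them moved by $\tau$. The open tokens $x>c$ in the block of $c$ are outside $K^\tau$. So (13) follows from (B) by downward induction. A district outside $Z^\tau$ holds no token of $K^\tau$, so (A), (B) and (13) give (a).

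(b) By (A), the cells of a district outside $\mathcal S^\sigma$ belong to no content on $I^\sigma$, either for $\pi$ or for $\sigma\pi$. By Lemma 8, such a district therefore holds the same tokens, in the same cells, for $\tau\pi$ and $\sigma\tau\pi$. None of them is moved by $\sigma$.

We prove both symmetric assertions together by induction over the rounds. Let an open token $x>m$ lie in $S\notin Z^\sigma$ in the run on $\tau\pi$. By (B), it suffices to show that $y_x(\sigma\tau\pi)=y_x(\tau\pi)$. For $x>n$ this holds because $\sigma$ fixes $x$. If cell $x$ lies in a district outside $Z^\sigma$, it holds by induction and (B).

Otherwise cell $x$ lies in a district of $Z^\sigma$, hence outside $Z^\tau$. Then $x$ is open in all four runs. By induction and (a),

$$y_x(\sigma\tau\pi)=y_x(\sigma\pi),\qquad y_x(\tau\pi)=y_x(\pi).$$

If $x$ belonged to $K^\sigma$, its token would lie in a district of $Z^\sigma$ for $\pi$. That district is outside $Z^\tau$, so the token would lie there for $\tau\pi$ too. This contradicts $S\notin Z^\sigma$. Thus $x\notin K^\sigma$, and (13) for $\sigma$ gives $y_x(\sigma\pi)=y_x(\pi)$. $\square$

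### 4.3. Proof of Theorem 7

We apply Theorem 1 to the costs $\xi_x$ of the rounds $x=2n,\dots,m+1$, taken in this order.

By (A) and Lemma 10(a), $D_\tau\xi_x=0$ unless $\alpha(x)\in I^\tau$ or token $x$ lies in a district of $Z^\tau$. Since $|\xi_x|\le2L+2$, Proposition 9, (12) and the bound on the fibers of $\alpha$ give (C1).

Let $S_x$ be the district holding token $x$, if there is one. The same observation gives

$$\nu_x\le CL\Big(\mu^*(\alpha(x))+\sum_{z:\,S_x\in Z(z)}\mu^*(z)\Big).$$

By (12), $\sum_x\nu_x^2\prec\sum_z\mu^*(z)^2$. So Proposition 9 gives (C3).

For (C2), write

$$\xi_x=\sum_{j\le J}\xi_x\mathbf 1\{x\text{ closes in step }j\}+\sum_S\xi_x\mathbf 1\{\text{token }x\text{ is open and lies in district }S\}.$$

Suppose that $\sigma$ and $\tau$ do not interact. Then $D_\tau D_\sigma$ annihilates each term of the first sum by Lemma 8. It annihilates each term of the second by Lemma 10, since every district is outside $Z^\sigma$ or outside $Z^\tau$. For arbitrary pairs, (C1) applied at $\pi$ and at $\tau\pi$ gives $\sum_x|D_\tau D_\sigma\xi_x|\prec1$.

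Write $z\approx z'$ if $z=z'$ or $Z(z)\cap Z(z')\ne\varnothing$. By (12), this relation has degrees at most $n^{o(1)}$. Uniformly in $\tau$,

$$R_\tau\prec\sum_{z\in I^\tau}\sum_{z'\approx z}\mu^*(z').$$

It follows that both $\max_\tau R_\tau^2$ and $\frac1n\sum_\tau R_\tau$ are $\prec\sum_z\mu^*(z)^2$. Proposition 9 gives (C2).

It remains to bound the variance from below. Construction round $n+v$ can be undone in exactly one way for each choice of $\Lambda(n+v)$ in the subtree of $v$. Hence these landing cells are independent, uniform, and independent of the resulting heap; this is the classical argument of [8], Section 5.2.3. For $n/8<v\le(n-3)/4$, the subtree of $v$ has seven cells, and the cost of round $n+v$ has a fixed positive variance. The cost of the extractions depends only on the heap. Therefore $\operatorname{Var}Y_n(k)\ge\eta n$.

All assertions now follow from Theorem 1 and the scaling rule $\zeta_3(aX,aY)=|a|^3\zeta_3(X,Y)$. $\square$

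**Remark 11.** Apart from the lower bound on the variance, the proof uses only that $\xi_x$ is a function of $x$ and $\Lambda(x)$ bounded by $O(L)$. So Theorem 1 also applies to the extraction phase alone, and to the number of keys that land at a given depth.

**Remark 12.** A diagonal argument extends the central limit theorem to some sequence $k=n-o(n)$. It does not reach $k=n$, because $\kappa$ grows as $\delta\to0$. Nothing proved here rules out that the last $o(n)$ extractions amplify earlier fluctuations.
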